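\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cone}{cone}
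\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}

\title[Strong generation without smoothness]{Strong generation without smoothness \\ in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative algebraic geometry, Rouquier dimension, regular dg algebras, smooth dg algebras, abelian varieties, stability conditions}

\begin{document}

\begin{abstract}
    This work compares the two standard notions of nonsingularity for proper noncommutative schemes: regularity, meaning that the perfect complexes are strongly generated, and smoothness. For every prime $p$ we construct a proper dg algebra over $\FF_p$ which is regular over every extension field, but is not smooth. Consequently, over any algebraically closed field of positive characteristic, a product of regular proper noncommutative schemes can be singular. The algebra is a crossed product attached to an autoequivalence of order $p$ of the derived category of an ordinary abelian variety.
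\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This work addresses how much of the geometry of a noncommutative space is detected by strong generation. For a separated Noetherian scheme, Neeman showed that the perfect complexes have a strong generator exactly when the scheme is covered by spectra of rings of finite global dimension \cite[Theorem 0.5]{Nee21}. De Deyn, Lank and Manali Rahul extended this to Noetherian quasi-coherent algebras over such schemes, and went on to ask for an adequate theory of noncommutative regularity \cite[\S 1.1]{DLM24}.

Results of this kind support the definition used when no underlying scheme is available. Following Orlov \cite{Orl16}, a dg algebra $A$ over a field is \textit{regular} if $\perf(A)$ has a strong generator. It is \textit{smooth} if it is perfect as a bimodule over itself, and \textit{proper} if its total cohomology is finite dimensional. For proper algebras, regularity is the hypothesis of the representability theorem of Bondal and Van den Bergh \cite{BV03}. Smoothness is the hypothesis under which Hochschild invariants are known to be finite.

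\subsection{Regularity}
\label{sec:intro_regularity}

Smooth dg algebras are regular \cite[Lemmas 3.5 and 3.6]{Lun10}. A finite inseparable field extension shows that the converse needs a perfect base field. For proper schemes this is the only obstruction. Over a perfect field the converse also holds for finite dimensional dg algebras and for proper connective dg algebras. Indeed, their perfect complexes embed in smooth proper categories \cite{Orl20,RS22}, and a regular subcategory of a smooth proper category is admissible, hence smooth.

This leaves the basic question of whether every regular proper dg algebra over a perfect field is smooth. We have not found it settled in the literature. Our main result answers it negatively in every positive characteristic.

\begin{introthm}\label{introthm:main}(see Theorem~\ref{thm:main})
    For every prime $p$ there is a proper dg algebra $A$ over $\FF_p$ such that, for every field $k$ of characteristic $p$, the algebra $A_k:=A\otimes k$ has the following properties:
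    \begin{enumerate}
        \item $\perf(A_k)$ has finite Rouquier dimension.
        \item $\HH^2(A_k)$ contains an element which is not nilpotent. In particular, $A_k$ is not smooth over $k$.
    \end{enumerate}
\end{introthm}

\begin{introcor}\label{introcor:main}(see Corollary~\ref{cor:main})
    Let $A$ and $k$ be as in Theorem~\ref{introthm:main}.
    \begin{enumerate}
        \item $A_k$ and $A_k^{op}$ are regular and proper, but $A_k\otimes_k A_k^{op}$ is not regular.
        \item $\perf(A_k)$ has no fully faithful dg functor to a smooth proper dg category over $k$.
        \item If $k$ is countable, then $D(A_k)$ has a perfect strong $\oplus$-generator.
    \end{enumerate}
\end{introcor}

Thus even geometric regularity does not imply smoothness. By the last item, neither does the stronger form of regularity appearing in the main theorem of \cite{DLM24}. We do not settle the question in characteristic zero.

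\subsection{A categorical Azumaya algebra}
\label{sec:intro_azumaya}

The construction starts from a power $N$ of an ordinary elliptic curve. We equip $D^b_{\operatorname{coh}}(N)$ with a twisted convolution product which makes it behave like a central simple algebra. Such products belong to the theory of symplectic biextensions of Polishchuk \cite{Pol96}, which builds on Mukai's transform \cite{Muk81}. The group $\ZZ/p$ acts by left convolution with an invertible object, and $A$ is the crossed product.

Conjugation by this object is induced by an automorphism of $N$ with isolated fixed points. These make the diagonal bimodule singular. On the other hand, a finite dimensional $A$-module which is not perfect would produce a periodic `element of rank one' in the convolution algebra. We prove that there are none: a stability condition turns such an element into an algebraic class on $N$, and the eigenvalues of Frobenius forbid that class.

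The stability conditions are those of Liu \cite{Liu21}. We need two further facts about them. The first is a uniqueness statement, essentially due to \cite{FLZ22,LMPSZ25}, of which we include a proof valid in any characteristic. The second is that external products of semistable objects are semistable (Proposition~\ref{prop:external}); for a product of two elliptic curves see \cite[Theorem 4.4]{Fan26}. Our proof is modelled on the tensor product theorems for semistability, cf.\ \cite{FW94}.

For odd $p$ there is an additional difficulty. The Tate cohomology ring of $\ZZ/p$ is not a graded field, and the K\"unneth formula for Harder--Narasimhan factors that we need is available only for special objects. We produce such objects using the Jacobi identity in Hochschild cohomology (Lemma~\ref{lem:jacobi}).

\subsection{Notation}
\label{sec:intro_notation}

We fix a prime $p$ and a cyclic group $G$ of order $p$ with generator $\sigma$. The base field $k$ has characteristic $p$. Triangulated categories and functors carry dg enhancements, and all functors are derived. We write:
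\begin{enumerate}
    \item $D(X)$ for $D^b_{\operatorname{coh}}(X)$, when $X$ is a smooth projective variety,
    \item $e_x$ for the skyscraper sheaf of a point $x$,
    \item $D(A)$ for the derived category of left modules over a dg algebra $A$, and $D_{\operatorname{fd}}(A)$ for the subcategory of modules with finite dimensional total cohomology.
\end{enumerate}
Functors $D(X)\to D(X')$ are identified with their kernels in $D(X\times X')$, see \cite[Theorem 8.15]{Toe07}.

\section{Generation \& group actions}
\label{sec:prelim}

This section collects standard material.

\subsection{Generation}

For an object $H$ of a triangulated category $\cC$, let $\langle H\rangle_n$ consist of the direct summands of objects having an $n$-step filtration by finite sums of shifts of $H$. Then $H$ is a \textbf{strong generator} if $\cC=\langle H\rangle_{n+1}$ for some $n$, and the \textbf{Rouquier dimension} of $\cC$ is the least $n$ that occurs. Allowing arbitrary sums gives the notion of a \textbf{strong $\oplus$-generator}.

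The next lemma is a version of an argument from \cite{Ola23}.

\begin{lemma}\label{lem:ghost}
    Suppose $\cC$ has a bounded $t$-structure such that $\Hom(V,V'[q])=0$ for $q>m$ and all $V,V'$ in the heart. Then any composite of $m+1$ morphisms, each of which is zero on cohomology objects, vanishes.
\end{lemma}

\begin{proof}
    Let $F^q(M,M')$ be the complex of maps of towers $(\tau_{\leq i}M)_i\to(\tau_{\leq i-q}M')_i$. It vanishes for $q\gg0$, and the cone of $F^{q+1}\to F^q$ is $\prod_i\RHom(H^iM,H^{i-q}M'[q])$. Thus $H^0F^{m+1}=0$. Every morphism lifts to $H^0F^0$, and it lifts to $H^0F^1$ if it is zero on cohomology. Composition adds the superscripts.
\end{proof}

\subsection{Group actions}
\label{sec:actions}

Fix generators $t\in H^1(G,k)$ and $u\in H^2(G,k)$. For odd $p$, the Tate cohomology ring is $\widehat H^*(G,k)=k[u^{\pm1},t]/(t^2)$.

Suppose $G$ acts on $\cC$, and let $\cC^G$ be the category of homotopy fixed points. For $M,M'$ in $\cC^G$, the morphisms $M\to M'[i]$ are given by $H^i(G,\RHom_\cC(M,M'))$. The forgetful functor has a two-sided adjoint $\Ind$. The morphism $u\colon M\to M[2]$ vanishes in $\cC$, and it vanishes in $\cC^G$ when $M$ is induced. The cone of $u^n$ on $M$ has a filtration by $2n$ shifts of $\Ind M$.

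\begin{definition}
    The \textbf{Tate category} $\cC^{tG}$ is the idempotent completion of the quotient of $\cC^G$ by the thick subcategory generated by induced objects. A \textbf{brick} is an object with endomorphism ring $k$.
\end{definition}

By the above, passing to the Tate category amounts to inverting $u$, so that
\begin{displaymath}
    \Hom_{\cC^{tG}}(M,M'[i])=\widehat H^i(G,\RHom_\cC(M,M')).
\end{displaymath}
Equivariant functors, in one or several variables, descend to Tate categories.

\begin{example}\label{ex:stmod}
    $\perf(k)^{tG}$ is the stable module category of $kG$. Its indecomposable objects are the Jordan blocks of sizes $1\leq i\leq p-1$, whose endomorphism rings have dimension $\min(i,p-i)$. So its bricks are $k$ and $k[1]$, and these are isomorphic only when $p=2$.
\end{example}

Call a kernel \textbf{simple} if it has only scalar endomorphisms and no negative self-extensions. Examples are the kernels of equivalences between derived categories of abelian varieties, and line bundles on abelian subvarieties. The following takes care of coherence questions throughout.

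\begin{lemma}\label{lem:rigid}
    Let $k$ be perfect, let $X,X'$ be abelian varieties, and let $H$ be a finite $p$-group.
    \begin{enumerate}
        \item Any homomorphism from $H$ to the group of isomorphism classes of autoequivalences of $D(X)$ lifts to an action.
        \item Given actions on $D(X)$ and $D(X')$, a simple kernel which is invariant up to isomorphism has an equivariant structure, unique up to isomorphism.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The automorphism space of a simple kernel is the discrete group $k^\times$. The obstructions and ambiguities therefore lie in $H^i(H,k^\times)$ for $1\leq i\leq3$. These groups vanish, as $k^\times$ is uniquely $p$-divisible.
\end{proof}

\section{Convolution on abelian varieties}
\label{sec:convolution}

This section constructs the algebra $A$.

\subsection{Twisted convolution}

\begin{definition}
    A \textbf{Weyl datum} is an abelian variety $X$ of even dimension with a line bundle $\cL$ on $X\times X$, trivial on both axes, such that $\cL(x,y)\cL(y,x)^{-1}$ induces an isomorphism from $X$ to its dual. The \textbf{convolution} $V*V'$ of two objects of $D(X)$ is the pushforward of $(V\boxtimes V')\otimes\cL$ along the addition map. We put $L_V:=V*(-)$ and $R_V:=(-)*V$.
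\end{definition}

By the theorem of the cube $\cL$ is bilinear, so convolution is associative with unit $e_0$. The functors $L_{e_x}$ and $R_{e_x}$ generate the same group as the translations and the twists by $\Pic^0(X)$.

We write $\int_z\mathcal{M}(z)\,e_{f(z)}$ for the pushforward of $\mathcal M$ along $f$. A formula containing free variables is read as an isomorphism of kernels. The manipulations below are instances of base change and the projection formula.

\begin{lemma}\label{lem:azumaya}
    The functor $\mu\colon D(X\times X)\to\operatorname{Fun}(D(X),D(X))$ given by two-sided convolution, so that $\mu(V\boxtimes V')=V*(-)*V'$, is an equivalence.
\end{lemma}

\begin{proof}
    The kernel of $\mu(K)$ at the point $(w,w+v)$ is
    \begin{displaymath}
        \cL(w,v)\int_xK(x,v-x)\,\cL(x,v-x)\,\cL(x,w)\cL(w,x)^{-1}.
    \end{displaymath}
    Up to changes of coordinates and twists by line bundles, this is Mukai's transform in the variable $x$. The latter is an equivalence \cite{Muk81}.
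\end{proof}

If $\Lambda$ is a unimodular integral lattice, then $X\otimes\Lambda$ is a Weyl datum via $\cL(x\otimes\lambda,y\otimes\lambda'):=\cL(x,y)^{(\lambda,\lambda')}$. For $\alpha\in\Lambda$ with $(\alpha,\alpha)=2$, let $s_\alpha$ be the corresponding reflection and put
\begin{displaymath}
    g_\alpha:=\int_{z\in X}\cL(z,z)\,e_{z\otimes\alpha}\,[\tfrac12\dim X].
\end{displaymath}
For $\alpha=(1,-1)\in\ZZ^2$ this is an analogue of the Goldman element of an Azumaya algebra \cite{KO74}.

\begin{lemma}\label{lem:reflection}
    One has $g_\alpha*g_\alpha\cong e_0$, and $g_\alpha*(-)*g_\alpha\cong s_{\alpha*}$ as functors. Moreover, $g_\alpha$ and $g_\beta$ commute if $(\alpha,\beta)=0$, and they satisfy the braid relation if $(\alpha,\beta)=-1$.
\end{lemma}

\begin{proof}
    Substituting $v=z+w$ gives
    \begin{displaymath}
        \int_{z,w}\cL(z,z)\cL(w,w)\cL(z,w)^2\,e_{(z+w)\otimes\alpha}\cong\int_{z,v}\cL(v,v)\cL(z,v)\cL(v,z)^{-1}\,e_{v\otimes\alpha}.
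    \end{displaymath}
    The Poincar\'e bundle pushes forward to $e_0[-\dim X]$, whence the first claim.

    For $x\in X\otimes\Lambda$ substitute $w=z+(\alpha,x)$, so that $x+z\otimes\alpha=s_\alpha x+w\otimes\alpha$. Both $g_\alpha*e_x$ and $e_{s_\alpha x}*g_\alpha$ become $\int_z\cL(z,w)\,e_{x+z\otimes\alpha}[\frac12\dim X]$. This proves the second claim. It follows that $g_\alpha*g_\beta*g_\alpha\cong g_{s_\alpha\beta}$, which gives the remaining ones.
\end{proof}

\subsection{The example}
\label{sec:example}

By Deuring's theorem there is an elliptic curve $E$ over $\FF_p$ whose Frobenius $\varpi$ has trace $1$. It is ordinary. Put $\KK:=\mathbb{Q}(\varpi)$ and $\delta:=\varpi-\bar\varpi$, and embed $\KK$ in $\mathbb{C}$ so that $\delta=i\sqrt{4p-1}$. Let $\mathcal{Q}$ be the Poincar\'e bundle on $E\times E$ given by the principal polarization. A matrix $b\in M_n(\ZZ[\varpi])$ defines a bilinear line bundle
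\begin{displaymath}
    \cL_b(x,y):=\bigotimes_j\mathcal{Q}((bx)_j,y_j)
\end{displaymath}
on $E^n\times E^n$. Its commutator is $\cL_{b-b^\dagger}$, where $\dagger$ denotes the conjugate transpose.

The integer $4p-2$ is a sum of three squares. Multiplication by a pure quaternion thus gives a skew-symmetric matrix $S\in M_4(\ZZ)$ with $S^2=2-4p$. Let $b_0$ be the sum of the scalar matrix $\varpi$ and the strictly upper triangular part of $S$. Then $b_0-b_0^\dagger=\delta+S$ has inverse $S-\delta$. Moreover $(\delta+S)/\delta$ is Hermitian, with positive eigenvalues $1\pm\sqrt{(4p-2)/(4p-1)}$. So $(E^4,\cL_{b_0})$ is a Weyl datum.

The root lattice $\mathsf{A}_{p-1}^{\oplus4}$ has discriminant form $-\frac1p\sum x_jy_j$ on $\FF_p^4$. Choose $a,a'$ with $a^2+a'^2=-1$. The vectors $(1,0,a,a')$ and $(0,1,-a',a)$ span a totally isotropic plane, which defines a positive definite unimodular overlattice $\Lambda_0$. Put
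\begin{displaymath}
    N:=E^4\otimes(\Lambda_0\oplus\Lambda_0)\cong E^m,\qquad m:=32(p-1).
\end{displaymath}
This Weyl datum is given by a matrix $b\in M_m(\ZZ[\varpi])$ such that
\begin{equation}\label{eq:positive}
    \omega:=b-b^\dagger\text{ is invertible over $\ZZ[\varpi]$, and }\omega/\delta\text{ is positive definite.}
\end{equation}
Lemma~\ref{lem:reflection} supplies three invertible objects.
\begin{enumerate}
    \item Let $c\in D(N)$ be the product of the $g_\alpha$ over the simple roots of $\mathsf{A}_{p-1}^{\oplus8}$. Then $c^p\cong e_0$, and conjugation by $c$ is $\zeta_*$ for a Coxeter element $\zeta$. The isometry $\zeta$ has order $p$ and fixes no nonzero vector.
    \item Writing $N=(E^4\otimes\Lambda_0)\otimes\ZZ^2$, let $c':=g_{(1,1)}*g_{(1,-1)}\in D(N)$. Conjugation by $c'$ is $[-1]_*$.
    \item Writing $N\times N=N\otimes\ZZ^2$, let $g:=g_{(1,-1)}\in D(N\times N)$. Conjugation by $g$ exchanges the two factors.
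\end{enumerate}

We now have two actions of $G$ on the same category. We write $D(N)$ when $\sigma$ acts by $\zeta_*$. We write $\cB$ when $\sigma$ acts by $L_c$, which defines an action by Lemma~\ref{lem:rigid}. Finally, $D_0(N)$ and $D_0(N\times N)$ denote the derived categories with the trivial action.

\begin{definition}\label{def:algebra}
    Choose a classical generator $H$ of $\cB$. The dg algebra $\RHom_\cB(\Ind H,\Ind H)^{op}$ carries a coherent action of $G$, and we let $R$ be a model for it on which the action is strict. Define $A:=R\rtimes G$.
\end{definition}

Clearly $A$ is proper. From now on we extend scalars to $k$ without changing the notation. Since $R$ is smooth and proper, $\cB=\perf(R)=D_{\operatorname{fd}}(R)$. Hence $D_{\operatorname{fd}}(A)=\cB^G$, and $\perf(A)$ is the thick subcategory generated by the induced objects.

\emph{Until Section~\ref{sec:regularity}, the field $k$ is algebraically closed.}

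\subsection{Central charges}

We use $\ell$-adic cohomology for a prime $\ell\neq p$. We identify $\overline{\mathbb{Q}}_\ell$ with $\mathbb{C}$ and suppress Tate twists. Choose a basis $\xi,\bar\xi$ of $H^1(E)$ on which $\varpi$ acts by $\varpi,\bar\varpi$, and such that $\bar\xi\xi$ is the class of a point. For a variable $x$ ranging over $E^m$, we also write $x$ for the column of classes $x_j^*\xi$, and $\bar x$ for the row of classes $x_j^*\bar\xi$. Then
\begin{displaymath}
    c_1(\cL_b(x,y))=\bar xb^\dagger y+\bar ybx,
\end{displaymath}
and $\bar xhx$ is the class of a line bundle for each Hermitian $h\in M_m(\ZZ[\varpi])$.

The \textbf{weight} in $x$ of a monomial is its number of factors from $x$ minus its number of factors from $\bar x$. Integration over $x$ kills classes of nonzero weight. Chern characters of objects of $D(E^m)$ have weight zero. Indeed, after specializing we may assume the object is defined over a finite field, and $\varpi/\bar\varpi$ is not a root of unity.

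Define
\begin{displaymath}
    Z(V):=\int_N\exp(-\bar xbx)\ch(V).
\end{displaymath}
We use the same formula on $N\times N$, with the matrix $b\oplus b$. Since $b=\frac12(b+b^\dagger)+\delta\cdot\frac{\omega}{2\delta}$, the function $Z$ takes values in $\KK$, and replacing $b$ by $b^\dagger$ replaces $Z$ by $\overline Z$.

\begin{lemma}\label{lem:charge}
    \hfill
    \begin{enumerate}
        \item $Z(V*V')=Z(V)Z(V')$, both on $N$ and on $N\times N$.
        \item If $V_1,\dots,V_4$ are objects of $D(N)$ with $R_g(V_1\boxtimes V_2)\cong V_3\boxtimes V_4$, then $Z(V_3)Z(V_4)=0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By Grothendieck--Riemann--Roch,
    \begin{displaymath}
        Z(V*V')=\int_{x,y}\exp(-\bar xbx-\bar yby-\bar x\omega y)\,\ch(V)(x)\ch(V')(y).
    \end{displaymath}
    The terms involving $\bar x\omega y$ have negative weight in $x$. This proves (1).

    For (2), put $Z'(U):=\int_{N\times N}\exp(-\bar xbx-\bar yb^\dagger y)\ch(U)$. Then $Z'(V_3\boxtimes V_4)=Z(V_3)\overline{Z(V_4)}$. On the other hand, $\pm Z'((V_1\boxtimes V_2)*g)$ is the integral over $x,y,z$ of $\ch(V_1)(x)\ch(V_2)(y)$ times the exponential of
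    \begin{multline*}
        \bar z(b+b^\dagger)z+(\bar xb^\dagger z+\bar zbx)-(\bar yb^\dagger z+\bar zby)-(\bar x+\bar z)b(x+z)-(\bar y-\bar z)b^\dagger(y-z)\\
        =-\bar xbx-\bar yb^\dagger y-\bar x\omega z-\bar z\omega y.
    \end{multline*}
    Integration over $z$ selects $(\bar x\omega z)^m(\bar z\omega y)^m$, which has weight $-m$ in $x$. So the integral vanishes.
\end{proof}

\section{Key ingredients}
\label{sec:key}

This section constructs stability conditions adapted to convolution. It then uses them to extend Lemma~\ref{lem:charge}(2) to Tate categories.

\subsection{Stability conditions}

A stability condition is written $\fs=(Z,\cP)$, where $\cP(\phi)$ is the abelian category of semistable objects of phase $\phi$ \cite{Bri07}. All central charges factor through the Chern character. We denote the Harder--Narasimhan (HN) factor of phase $\phi$ by $\gr_\phi$. A stability condition on an abelian variety is \textbf{homogeneous} if each $\cP(\phi)$ is preserved by translations and by twists by $\Pic^0$.

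\begin{lemma}(cf.\ \cite{FLZ22,LMPSZ25})\label{lem:unique}
    For a homogeneous stability condition on $E^n$, all skyscraper sheaves are semistable of the same phase. The stability condition is determined by this phase and its central charge.
\end{lemma}

\begin{proof}
    Let $q\colon E^n\to E$ be a projection. The support of $M$ has finite image under $q$ if, and only if, $M\otimes q^*L\cong M$ for all $L\in\Pic^0(E)$. For `only if', note that $L$ is trivial near any finite set. For `if', push an ample twist of a cohomology sheaf forward to $E$ and take determinants. Let $D_j$ consist of the objects whose support has finite image under each of the first $j$ projections. It follows that $D_j$ is closed under taking HN factors.

    There is a nonzero map between any two nonzero sheaves supported at the same point. So a complex supported at a point and without negative self-extensions is a shifted sheaf, and all semistable sheaves supported at that point have the same phase. Hence HN filtrations in $D_n$ are the filtrations by cohomology sheaves. With translation invariance this gives the first claim. It also shows that two stability conditions $\fs,\fs'$ with the same data agree on $D_n$.

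    We next show, for $x\in E$, that
    \begin{equation}\label{eq:restrict}
        \cP(>\phi)\otimes q^*e_x\subseteq\cP(>\phi),\qquad\cP(\leq\phi)\otimes q^*e_x\subseteq\cP(\leq\phi+1).
    \end{equation}
    Let $M\in\cP(>\phi)$ and $M'\in\cP(\leq\phi)$, and put $\mathcal H:=q_*(M^\vee\otimes M')$. Then $\Hom(L[i],\mathcal H)=0$ for $i\geq0$ and $L\in\Pic^0(E)$. The complex $\mathcal H$ is the sum of its shifted cohomology sheaves, and no nonzero sheaf is orthogonal to all shifts of all $L$. So $\mathcal H$ has no cohomology in negative degrees and no torsion in degree zero. Thus $\Hom(e_x,\mathcal H)=0$. This gives both inclusions, since $e_x^\vee=e_x[-1]$.

    Now suppose $\fs$ and $\fs'$ agree on $D_{j+1}$, and let $q$ be the $(j+1)$-st projection. Take $M\in\cP(>\phi)$ and $M'\in\cP'(\leq\phi-1)$, both in $D_j$. By \eqref{eq:restrict}, the complex $\RHom(M\otimes q^*e_x,M'\otimes q^*e_x)$ lies in positive degrees. It has the derived fibre of $q_*(M^\vee\otimes M')$ at $x$ as a summand. As $x$ is arbitrary, $\Hom(M,M')=0$. Within $D_j$ we obtain
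    \begin{displaymath}
        \cP(>\phi)\subseteq\cP'(>\phi-1),\qquad\cP'(\leq\phi-1)\subseteq\cP(\leq\phi),
    \end{displaymath}
    and the same with $\cP$ and $\cP'$ exchanged.

    Let $M\in\cP(\phi)\cap D_j$. Form the triangle $M_+\to M\to M_-$ with $M_+\in\cP'(>\phi)$ and $M_-\in\cP'(\leq\phi)$. The inclusions show that $M_+$ lies in $\cP'(\phi,\phi+1]$. It is an extension of $M$ by $M_-[-1]$, so they also show that it lies in $\cP(\phi-1,\phi]$. The corresponding half-planes are disjoint, so $M_+=0$. Hence $\cP(\leq\phi)\subseteq\cP'(\leq\phi)$ on $D_j$. By symmetry $\fs$ and $\fs'$ agree on $D_j$, and descending induction on $j$ finishes the proof.
\end{proof}

We recall Liu's construction, which is carried out over any algebraically closed field \cite[Theorem 1.1, \S\S3--4]{Liu21} and rests on \cite{AP06,Pol07}. Let $X$ be a smooth projective variety. Let $\fs$ be a stability condition on $X$ with the support property, with heart $\cA=\cP(0,1]$, and with $Z$ valued in a lattice in $\KK$. For $M\in D(X\times E)$ put $\Gamma_nM:=\operatorname{pr}_{X*}(M(n))$, where $\cO(1)$ is given by the origin of $E$. Let $\iota\colon X\to X\times E$ be the fibre over the origin.
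\begin{enumerate}
    \item The category $\cA_E:=\{M:\Gamma_nM\in\cA\text{ for }n\gg0\}$ is a Noetherian heart. It is independent of the ample line bundle and is preserved by twists by line bundles on $E$. The functors $\operatorname{pr}_X^*$ and $\iota_*$ are $t$-exact, and $\iota^*$ is right $t$-exact.
    \item Write $Z(\Gamma_nM)=(a(M)+ir(M))\,n+Z(\Gamma_0M)$ with $a,r$ real, and put $d(M):=\im Z(\Gamma_0M)$. On $\cA_E$ one has $r\geq0$, and $r=0$ implies $d\geq0$ and $a\leq0$.
    \item Fix a positive integer $w$ and put $\nu:=d-w|\delta|a$. Let $\cF\subseteq\cA_E$ consist of the objects all of whose nonzero subobjects have $r>0$ and $\nu\leq0$. This is the torsion-free class of a torsion pair $(\cT,\cF)$. Objects with $r=0$ lie in $\cT$, and objects of $\cT$ with $r>0$ have $\nu>0$.
    \item The tilt $\langle\cF[1],\cT\rangle$ is the heart of a stability condition $\fs^{(w)}$ with the support property. Its central charge is the value of the polynomial $Z(\Gamma_nM)$ at $n=-w\delta$, and so has imaginary part $\nu$.
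\end{enumerate}
To match Liu's rationality convention, divide $\im Z$ by $|\delta|$ and take his parameters to be $t=w$ and $s=1/(w|\delta|^2)$.

If $X=E^n$ and $\fs$ is homogeneous, then so is $\fs^{(w)}$, and the phase of skyscraper sheaves is unchanged. Start from a point, with $k$ of phase $0$ and central charge $1$, and iterate. For each sequence $\mathbf w=(w_1,\dots,w_n)$ of positive integers we get a homogeneous stability condition $\fs_{\mathbf w}=(Z_{\mathbf w},\cP_{\mathbf w})$ on $E^n$, with
\begin{displaymath}
    Z_{\mathbf w}(V)=\int\exp(-\delta\,\bar x\operatorname{diag}(\mathbf w)x)\ch(V).
\end{displaymath}

\begin{lemma}\label{lem:tensor}
    Let $\fs$ and $\fs'$ be stability conditions on $X$ and $X'$ as above. Suppose $F\colon D(X)\to D(X')$ preserves central charges and maps $\cP(\phi)$ to $\cP'(\phi)$ for all $\phi$. Then the induced functor $F\colon D(X\times E)\to D(X'\times E)$ maps $\fs^{(w)}$-semistable objects of phase $1$ to $\fs'^{(w)}$-semistable objects of phase $1$.
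\end{lemma}

\begin{proof}
    The functor $F$ commutes with $\Gamma_n$. So it is exact from $\cA_E$ to $\cA'_E$ and preserves $a,r,d$. An object of phase $1$ is an extension of an object of $\cA_E$ with $r=\nu=0$ by $M[1]$, where $M\in\cF$ and $\nu(M)=0$. It therefore suffices to prove that $F(\cF)\subseteq\cF'$.

    Call $M\in\cA_E$ \emph{pure} if its nonzero subobjects have $r>0$. Let $M$ be pure. The kernel of $M(-1)\to M$ has $r=0$, so this map is injective. The same then holds for $FM$, and for all subobjects of $M$ and $FM$. Thus $\iota^*$ takes each of these objects to an object of the heart, of central charge $a+ir$.

    For $n\gg0$ and $0\neq U\subseteq\Gamma_nM$, let $M_U\neq0$ be the image of $U\boxtimes\cO(-n)\to M$. Then $\iota^*M_U$ is a quotient of $U$ with $\im Z(\iota^*M_U)=r(M_U)>0$. In particular, the HN phases of $\Gamma_nM$ are less than $1$. As $\cA_E$ is Noetherian, $M$ is a finite sum of subobjects $M_U$. So the $\Gamma_nM$ with $n\gg0$ are quotients of sums of copies of one fixed object. Their HN slopes $-\re Z/\im Z$ are therefore bounded below, independently of $n$.

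    \emph{Step 1.} Let $M$ be pure, let $Q\subseteq FM$, and let $\lambda\geq0$. Suppose that $r(Q\cap FM')\leq\lambda r(M')$ for all $M'\subseteq M$, with equality for $M'=M$. We claim that $\nu(Q)\leq\lambda\nu(M)$.

    Fix $n\gg0$. For $U\subseteq\Gamma_nM$ put
    \begin{displaymath}
        Q_U:=\Gamma_nQ\cap FU,\qquad\vartheta(U):=\im Z(Q_U)-\lambda\im Z(U).
    \end{displaymath}
    Suppose $\vartheta(U)>0$ for some $U$, and choose one with $\im Z(U)$ minimal. The kernel $U'$ of $U\to\iota^*M_U$ then has $\vartheta(U')\leq0$. Let $Q'\subseteq Q\cap FM_U$ be the image of $Q_U\boxtimes\cO(-n)$. The map $Q_U\to F\iota^*M_U$ has kernel $Q_{U'}$ and factors through $\iota^*Q'$. Hence
    \begin{displaymath}
        r(Q')-\lambda r(M_U)\geq\im Z(Q_U/Q_{U'})-\lambda\im Z(U/U')=\vartheta(U)-\vartheta(U')>0,
    \end{displaymath}
    contrary to the hypothesis. So $\vartheta\leq0$. In particular $\varepsilon:=-\vartheta(\Gamma_nM)=\lambda d(M)-d(Q)$ is nonnegative.

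    Let $0=U_0\subset\dots\subset U_l=\Gamma_nM$ be the HN filtration, with slopes $\kappa_1>\dots>\kappa_l$. The object $Q_{U_j}/Q_{U_{j-1}}$ embeds in $F(U_j/U_{j-1})$, which is semistable of slope $\kappa_j$. Summation by parts gives
    \begin{displaymath}
        -\re Z(\Gamma_nQ)+\lambda\re Z(\Gamma_nM)\leq\sum_j\kappa_j\big(\vartheta(U_j)-\vartheta(U_{j-1})\big)\leq-\kappa_l\,\varepsilon.
    \end{displaymath}
    The right side is bounded above as $n$ grows, so $-a(Q)\leq-\lambda a(M)$. Together with $\varepsilon\geq0$, this proves the claim.

    \emph{Step 2.} Let $0\neq M\in\cF$ and $Q\subseteq FM$. Among the nonzero $M_1\subseteq M$ maximizing $\lambda_1:=r(Q\cap FM_1)/r(M_1)$, choose a maximal one. Then $M/M_1$ is pure, and we repeat with the image of $Q$ in $F(M/M_1)$. This produces a finite filtration $(M_j)$ and numbers $\lambda_1\geq\dots\geq\lambda_l\geq\lambda_{l+1}:=0$ such that Step 1 applies to each graded piece. Thus
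    \begin{displaymath}
        \nu(Q)\leq\sum_j\lambda_j\nu(M_j/M_{j-1})=\sum_j(\lambda_j-\lambda_{j+1})\nu(M_j)\leq0.
    \end{displaymath}
    If $r(Q)=0$, this forces $d(Q)=0$, so that $\im Z(\Gamma_nQ)=0$. The phases of $F\Gamma_nM$ are less than $1$ for $n\gg0$, so then $Q=0$. Hence $FM\in\cF'$.
\end{proof}

\begin{proposition}\label{prop:external}
    One has $\cP_{\mathbf w}(\phi)\boxtimes\cP_{\mathbf w'}(\psi)\subseteq\cP_{(\mathbf w,\mathbf w')}(\phi+\psi)$.
\end{proposition}

\begin{proof}
    We induct on the length of $\mathbf w'$, the case of length zero being trivial. Write $\mathbf w'=(\mathbf w'',w)$, and let $V,V'$ be nonzero objects of the two categories on the left.

    One can \emph{rotate} a stability condition, multiplying its central charge by an element of $\KK^\times$ and shifting all phases accordingly. By Lemma~\ref{lem:unique}, Liu's construction commutes with rotations of homogeneous stability conditions. Rotate $\fs_{\mathbf w''}$ by $-Z_{\mathbf w'}(V')^{-1}$, adding $1-\psi$ to the phases. Rotate $\fs_{(\mathbf w,\mathbf w'')}$ by $-(Z_{\mathbf w}(V)Z_{\mathbf w'}(V'))^{-1}$, adding $1-\phi-\psi$. By induction, $F=V\boxtimes(-)$ now satisfies the hypotheses of Lemma~\ref{lem:tensor}. After rotation $V'$ has phase $1$, hence so does $V\boxtimes V'$.
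\end{proof}

\begin{proposition}\label{prop:stability}
    There are homogeneous stability conditions on $N$ and $N\times N$, with central charge $Z$ and with skyscraper sheaves of phase $0$, such that:
    \begin{enumerate}
        \item $\cP(\phi)\boxtimes\cP(\psi)\subseteq\cP(\phi+\psi)$,
        \item $L_c$ and $R_g$ preserve each $\cP(\phi)$, on $N$ and $N\times N$ respectively.
    \end{enumerate}
\end{proposition}

\begin{proof}
    By \eqref{eq:positive}, the Hermitian form $h:=\omega/\delta$ is positive definite, and it is unimodular over the principal ideal domain $\ZZ_{(p)}[\varpi]$. If $h(x,y)=1$, then $h(x+\varpi y,x+\varpi y)\equiv h(x,x)+1$ modulo $p$. So there is a vector of unit norm, and by induction $h$ is diagonalizable over this ring. Clear denominators, and multiply the resulting basis by $2$ if $p$ is odd and by $\bar\varpi$ if $p=2$. We obtain an \'etale isogeny $f\colon E^m\to N$ with $f^\dagger\omega f=2\delta\operatorname{diag}(\mathbf w)$, for positive integers $w_j$.

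    The matrix $f^\dagger bf-\delta\operatorname{diag}(\mathbf w)$ is Hermitian and integral, so it comes from a line bundle $L$. Then $Z_{\mathbf w}(f^*V\otimes L^{-1})=\deg(f)Z(V)$. The slicing $\cP_{\mathbf w}\otimes L$ is homogeneous, and in particular invariant under $\ker f$. By Galois descent its $t$-structures descend to $N$. Thus $\cP(\phi):=\{V:f^*V\otimes L^{-1}\in\cP_{\mathbf w}(\phi)\}$ defines a homogeneous stability condition with central charge $Z$. On $N\times N$ we use $f\times f$. Now (1) follows from Proposition~\ref{prop:external}.

    Let $\Phi$ be $R_g$, or one of the functors $L_{g_\alpha}$ whose composite is $L_c$. By Lemma~\ref{lem:reflection}, $\Phi$ normalizes the group generated by the $L_{e_x}$ and $R_{e_x}$, so $\Phi(\cP)$ is homogeneous. By Lemma~\ref{lem:charge}(1), $Z\circ\Phi=\pm Z$. Lemma~\ref{lem:unique} gives an integer $j$ with $\Phi(\cP(\phi))=\cP(\phi+j)$ for all $\phi$. As $\Phi^2\cong\operatorname{id}$, we have $j=0$.
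\end{proof}

\subsection{Periodic objects of rank one}

An element $P$ of a matrix algebra has rank at most one exactly when $P\otimes P$ is fixed by multiplication with the Goldman element. The next result is thus a nonexistence statement for objects of rank one. Recall that $D_0(N)$ carries the trivial action, so that $\sigma$ defines an automorphism of each object of $D_0(N)^G$.

\begin{proposition}\label{prop:rank_one}
    There is no $P\in D_0(N)^G$ satisfying all of the following:
    \begin{enumerate}
        \item $\widehat H^0(G,\RHom(e_0,P))\neq0$,
        \item $\sigma$ is the identity of $P$ in $D_0(N)^{tG}$,
        \item $R_g(P\boxtimes P)\cong P\boxtimes P$ in $D_0(N\times N)^{tG}$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    We use the stability conditions of Proposition~\ref{prop:stability}, and three observations.
    \begin{enumerate}
        \item[(a)] There is a natural isomorphism $\gr_\chi(V\boxtimes V')\cong\bigoplus_{\phi+\psi=\chi}\gr_\phi V\boxtimes\gr_\psi V'$. Indeed, the product of the two HN filtrations is an HN filtration.
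        \item[(b)] If $\gr_\phi f$ is injective for $\chi-1\leq\phi\leq\chi$, then $\gr_\chi\cone(f)\cong\operatorname{coker}\gr_\chi f$. To see this, filter $\cone(f)$ by the objects $\cone(\gr_\phi f)$.
        \item[(c)] If $\cone(f)$ has no HN phases in $[\chi-2,\chi+2]$, then $\gr_\chi f$ is invertible. This follows from the long exact sequence for the heart $\cP(\chi-\frac12,\chi+\frac12]$.
    \end{enumerate}

    \emph{Step 1: truncations.} Let $Q$ be an object of $D_0(N)^G$ or $D_0(N\times N)^G$, represented by a bounded complex of coherent sheaves with $G$-action. Put $D:=\sigma-1$, and let $Q_n$ be the total complex of
    \begin{displaymath}
        Q\xrightarrow{D}Q\xrightarrow{D^{p-1}}Q\xrightarrow{D}\cdots\xrightarrow{D}Q\qquad(\text{columns }0,\dots,2n-1).
    \end{displaymath}
    This is a complex of free $k[u]/(u^n)$-modules, and $Q\mapsto Q_n$ is an exact functor. Below, $C$ denotes large constants independent of $n$, and the \emph{middle range} is the interval $(-2n+C,-C)$.

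    All phases of $Q_n$ are at most $C$. The cone of $u\colon Q_n[-2]\to Q_n$ is an extension of $Q_1$ by $Q_1[1-2n]$. By (c), $u$ is invertible on $\gr_\phi$ for $\phi$ in the middle range.

    If $Q=\Ind V$, then $Q_n$ is an extension of $V[1-2n]$ by $V$, and so has no phases in the middle range. This property, for some $C$, passes to the thick subcategory generated by induced objects. By (c), if $Q\cong Q'$ in the Tate category, then $\gr_\phi Q_n\cong\gr_\phi Q'_n$ in the middle range.

    Suppose now that $P$ satisfies (1)--(3), and let $n\gg0$. By (1), $\Hom(e_0,P_n[j])\neq0$ for even $j$ close to $n$. For $V\in\cP(\phi)$, Serre duality shows that $\Hom(e_0,V[j])$ vanishes unless $0\leq\phi+j\leq m$. So $P_n$ has phases in the middle range. By periodicity, $\gr_{\phi_0}P_n\neq0$ for some $\phi_0$ with $|\phi_0+n/2|\leq1$.

    \emph{Step 2: a K\"unneth formula.} Consider the map of complexes
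    \begin{displaymath}
        f:=u\boxtimes1-1\boxtimes u\colon(P_n\boxtimes P_n)[-2]\to P_n\boxtimes P_n.
    \end{displaymath}
    Write $\{a_1,a_2\mid b_1,b_2\}$ for $(P\boxtimes P)\otimes k[u]/(u^n)\otimes\bigwedge(t_1,t_2)$, with the term $\sum a_jt_j+u\sum b_j\partial_{t_j}$ added to its differential. Let $\sigma_1,\sigma_2$ be the actions on the two factors, and put $D_1:=\sigma_1-1$ and $D_2:=1-\sigma_2^{-1}$. Rescaling $t_2$ by $\sigma_2$ identifies the cokernel of $f$ with the first complex in
    \begin{align*}
        \{D_1,D_2\mid D_1^{p-1},D_2^{p-1}\}&\cong\{D_1+D_2,D_1\mid D_2^{p-1},D_1^{p-1}-D_2^{p-1}\}\\
        &\cong\{D_1+D_2,D_1\mid(D_1+D_2)^{p-1},0\}.
    \end{align*}
    The first isomorphism is a linear change of the $t_j$. The second is $1\pm u\eta\,\partial_{t_1}\partial_{t_2}$, where $\eta$ is the polynomial $(D_1^{p-1}-D_2^{p-1})/(D_1+D_2)$; it uses $(D_1+D_2)^p=D_1^p+D_2^p$. Since $\sigma_1\sigma_2-1=\sigma_2(D_1+D_2)$, a further rescaling gives
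    \begin{displaymath}
        \operatorname{coker}f\cong\big(\cone(\sigma-1\colon P\to P)[-1]\boxtimes P\big)_n.
    \end{displaymath}
    By (2), the object in brackets is isomorphic to $Q:=(P\oplus P[-1])\boxtimes P$ in the Tate category. The kernel of $f$ is filtered by complexes $(P\boxtimes P)[-j]$ with $j\geq2n$. So (c) and Step 1 give
    \begin{displaymath}
        U:=\gr_{2\phi_0}Q_n\cong\gr_{2\phi_0}\cone(f).
    \end{displaymath}

    \emph{Step 3: computation of $U$.} Let $|\chi+n|\leq3$. By (a), the map $\gr_\chi f$ is a direct sum indexed by the classes of $\phi$ modulo $2\ZZ$. Fix a class, choose a representative with $|\phi+n/2|\leq1$, and put
    \begin{displaymath}
        V_j:=(\gr_{\phi+2j}P_n)[-2j],\qquad V'_j:=(\gr_{\chi-\phi+2j}P_n)[-2j].
    \end{displaymath}
    The corresponding summand of $\gr_\chi f$ is a map
    \begin{displaymath}
        \bigoplus_jV_{j+1}\boxtimes V'_{-j}\longrightarrow\bigoplus_jV_j\boxtimes V'_{-j}.
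    \end{displaymath}
    It sends the $j$-th term to the $j$-th term by $u\boxtimes1$, and to the $(j+1)$-st term by $-1\boxtimes u$. For $j\geq0$ the second map is invertible, because either $V_{j+1}=0$ or $\chi-\phi-2j-2$ is in the middle range. Likewise, for $j<0$ the first map is invertible. So this summand is injective, with cokernel $V_0\boxtimes V'_0$. By (b), $U$ is a finite direct sum of external products of semistable objects. It is nonzero, since $\gr_{\phi_0}P_n\boxtimes\gr_{\phi_0}P_n$ occurs.

    \emph{Step 4: conclusion.} If $V,V'$ are indecomposable and semistable, then $\End(V\boxtimes V')=\End(V)\otimes\End(V')$ is local. So every indecomposable summand of $U$ is an external product of nonzero semistable objects. The functor $R_g$ commutes with $Q\mapsto Q_n$ and with $\gr_{2\phi_0}$. Thus (3) and Step 1 give $R_gU\cong U$. By Krull--Schmidt, $R_g(V_1\boxtimes V_2)\cong V_3\boxtimes V_4$ for some nonzero semistable objects $V_1,\dots,V_4$. These have nonzero central charge, which contradicts Lemma~\ref{lem:charge}(2).
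\end{proof}

\subsection{Isolated fixed points}

We turn to the geometric action of $G$.

\begin{proposition}\label{prop:blocks}
    Let $G$ act on a lattice $\Lambda$ without nonzero fixed vectors. Put $X:=E\otimes\Lambda$ and $h:=[\Lambda:(\sigma-1)\Lambda]$.
    \begin{enumerate}
        \item $X$ has $h$ fixed points. For each fixed point $x$, the object $e_x$ is a sum of $h$ bricks in $D(X)^{tG}$.
        \item Each of these $h^2$ bricks generates a copy of the stable module category of $kG$, and $D(X)^{tG}$ is the product of these copies.
        \item Every exact autoequivalence of $D(X)^{tG}$ fixes the isomorphism class of $W_X:=\bigoplus_{x\in X^G(k)}(e_x\oplus e_x[1])$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    The fixed points are $p$-torsion, and $X[p^\infty](k)=\Lambda\otimes\mathbb{Q}_p/\ZZ_p$. So there are $h$ of them. By translation we may take $x=0$.

    The formal group of $E$ is $\widehat{\mathbb{G}}_m$. Hence $\widehat\cO_{X,0}$ is equivariantly the completion of $k[\Lambda^\vee]$ at its augmentation ideal, and
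    \begin{displaymath}
        \Ext^*_{D(X)^G}(e_0,e_0)=H^*(\Lambda^\vee\rtimes G,k)=H^*_G(\Lambda^\vee_{\mathbb R}/\Lambda^\vee,k).
    \end{displaymath}
    The real torus has $h$ fixed points. By the localization theorem in equivariant cohomology \cite{Qui71}, inverting $u$ gives the product of $h$ copies of $\widehat H^*(G,k)$. So $e_0$ splits into $h$ mutually orthogonal objects $W$, each with graded endomorphism algebra $\widehat H^*(G,k)$. For each of them, $V\mapsto V\otimes W$ embeds the stable module category. Summands belonging to different fixed points are orthogonal.

    It remains to see that the $e_x$ generate. The image of the trace map is an ideal sheaf on $X/G$ with finite vanishing locus. So some ample line bundle $L$ on $X/G$ has sections $f_1,\dots,f_l$ which are traces of sections on $X$ and have finitely many common zeros. For $M\in D(X)^G$, the map $f_j\colon M\otimes L^{-1}\to M$ factors through an induced object. Hence, in the Tate category, $M$ is a summand of its tensor product with the Koszul complex of the $f_j$. That object has cohomology of finite length, so it is built from the $e_x$ and from induced objects. This proves (1) and (2).

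    By Example~\ref{ex:stmod}, $W_X$ is the sum of all bricks, each taken once if $p$ is odd and twice if $p=2$. This gives (3).
\end{proof}

\begin{lemma}\label{lem:inner}
    If $p$ is odd, then $c\cong e_0$ in $D(N)^{tG}$.
\end{lemma}

\begin{proof}
    By Lemma~\ref{lem:rigid}, the object $c$, the convolution, and the isomorphisms of kernels in Section~\ref{sec:convolution} are all equivariant. In particular $c*V\cong\zeta_*V*c\cong V*c$, naturally in $V\in D(N)^G$. Write $e_0=\bigoplus_j\varepsilon_j$ as a sum of bricks. As summands of the unit, they satisfy $\varepsilon_j*\varepsilon_j\cong\varepsilon_j$ and $\varepsilon_j*\varepsilon_l=0$ for $j\neq l$.

    Conjugation by the $e_x$ with $x\in N^G(k)$ is the action of $\Pic^0(N)^G$ by twisting. We claim that it permutes the $\varepsilon_j$ freely. Mukai's transform is equivariant. It takes $e_0$ to the structure sheaf of the dual variety, and twists to translations. In the Tate category, the structure sheaf maps nontrivially to the skyscraper sheaf of each of the $h$ fixed points. So it has exactly one of its $h$ summands over each fixed point, which proves the claim.

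    Up to shift, the bricks of $D(N)^{tG}$ are the objects $e_x*\varepsilon_l\cong\varepsilon_{x\cdot l}*e_x$. By the claim, only $\varepsilon_j$ and $\varepsilon_j[1]$ survive the functor $\varepsilon_j*(-)*\varepsilon_j$. The brick $c*\varepsilon_j\cong\varepsilon_j*c$ survives it, and so is one of these two. Since $c^p\cong e_0$ and $p$ is odd, it is $\varepsilon_j$. Now sum over $j$.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Finite dimensional modules}

We identify $D(N\times N)$ with $\operatorname{Fun}(\cB,\cB)=D_{\operatorname{fd}}(R\otimes R^{op})$ through $\mu$. The group $G\times G$ acts by composition on the left and on the right, and the equivariant objects are the $A$-bimodules. Under $\mu$, this action is by left and right convolution with powers of $c$ on the \emph{first} factor of $N\times N$. The diagonal subgroup thus acts by $\zeta\times1$. All of these identifications are coherent by Lemma~\ref{lem:rigid}.

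The $A$-bimodule $A$ is induced from the diagonally equivariant object $R=\mu(e_0\boxtimes e_0)$, and it restricts to $\bigoplus_j\mu(c^j\boxtimes e_0)$. Therefore
\begin{equation}\label{eq:hh}
    \HH^*(A)=\bigoplus_{j\in\ZZ/p}\Ext^*_{D(N)^G}(e_0,c^j)\otimes\Ext^*_N(e_0,e_0).
\end{equation}
For odd $p$, Lemma~\ref{lem:inner} provides a morphism $\theta\colon e_0\to c[2l]$ in $D(N)^G$ which is invertible in the Tate category. We regard it as an element of $\HH^{2l}(A)$. It becomes a unit once $u$ is inverted.

\begin{lemma}\label{lem:jacobi}
    Let $p$ be odd and suppose $\cB^{tG}\neq0$. Then there is $M\in\cB^G$, nonzero in $\cB^{tG}$, on which $\theta=\lambda u^l$ holds in $\cB^{tG}$ for some $\lambda\in k^\times$.
\end{lemma}

\begin{proof}
    Take $M_0\in\cB^G$ which is nonzero in the Tate category. Its endomorphism algebra there is finite dimensional. Let $\lambda$ be an eigenvalue of $\theta u^{-l}$ in it, and put $y:=\theta-\lambda u^l\in\HH^{2l}(A)$. Then $M:=\cone(y\colon M_0[-2l]\to M_0)$ is nonzero in the Tate category. We must show that $y$ vanishes on it.

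    Represent $y$ by a Hochschild cocycle $(y_0,y_1,\dots)$ on the dg category of modules. Its value on the twisted complex $\cone(y_0)$ has diagonal entries $y_0$ and off-diagonal entry $\pm y_1(y_0)$, cf.\ \cite{Low08}. The diagonal part is null-homotopic. The off-diagonal entry is the value on $M_0$ of $y\circ y=\frac12[y,y]$. So it suffices to prove that $[y,y]=0$ in the Gerstenhaber algebra $\HH^*(A)[u^{-1}]$.

    The autoequivalence $R_{c'}$ of $\cB$ is $G$-equivariant, so it acts on this Gerstenhaber algebra. Conjugation by $R_{c'}$ corresponds to $1\times[-1]$ under $\mu$. In \eqref{eq:hh} it therefore acts trivially on the first tensor factor, and by $(-1)^i$ on $\Ext^i_N(e_0,e_0)$. Its invariants form a Gerstenhaber subalgebra
    \begin{displaymath}
        \mathbb{H}:=\bigoplus_{j\in\ZZ/p}\Ext^*_{D(N)^{tG}}(e_0,c^j)\otimes\Ext^{\operatorname{even}}_N(e_0,e_0),
    \end{displaymath}
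    which contains $y$ and $t$. By Proposition~\ref{prop:blocks} and Lemma~\ref{lem:inner}, $\mathbb H$ is free over $\widehat H^*(G,k)$ on generators of even degree. So every odd element of $\mathbb H$ is a multiple of $t$.

    Write $[y,y]=tz$ with $z\in\mathbb H$ even. Then $[y,z]$ is odd, so $t[y,z]=0$. The pre-Lie identity for the operation $\circ$ gives $[y,[y,y]]=0$ in all odd characteristics, including $3$. Hence $[y,t]\,z=0$. Up to a scalar, $t$ is the Euler derivation of the $\ZZ/p$-grading $A=\bigoplus_jR\sigma^j$. Thus $[t,u]=0$, while $[t,\theta]$ is a nonzero multiple of $\theta$. So $[y,t]$ is a unit, and $z=0$.
\end{proof}

\begin{theorem}\label{thm:tate}
    One has $\cB^{tG}=0$. In other words, $D_{\operatorname{fd}}(A)=\perf(A)$.
\end{theorem}

\begin{proof}
    Suppose not, and choose $M\in\cB^G$ which is nonzero in the Tate category. If $p$ is odd, choose it as in Lemma~\ref{lem:jacobi}. Let $K\in D(N\times N)^{G\times G}$ be the $A$-bimodule $M\otimes_kM^*$, where $M^*:=\Hom_k(M,k)$. Using the diagonal action, define a contravariant functor
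    \begin{displaymath}
        \Pi\colon D(N)^G\to D_0(N)^G,\qquad\Pi(W):=\operatorname{pr}_{2*}(\operatorname{pr}_1^*W^\vee\otimes K).
    \end{displaymath}
    It descends to Tate categories. We show that $P:=\Pi(W_N)$ has the three properties of Proposition~\ref{prop:rank_one}, which is a contradiction.

    (1) The object $\Pi(e_0)$ is a summand of $P$, and equivariantly
    \begin{displaymath}
        \RHom(e_0,\Pi(e_0))=\RHom_{R\otimes R^{op}}(R,M\otimes M^*)=\RHom_R(M,M).
    \end{displaymath}
    The group $\widehat H^0$ of this complex is the endomorphism ring of $M$ in $\cB^{tG}$, which is nonzero.

    (2) If $p=2$, then $\sigma-1$ is the norm, which factors through an induced object. So let $p$ be odd, and let $W=e_x$ for a fixed point $x$. Convolving with $c$ on either side and using the $(G\times G)$-structure of $K$, we get isomorphisms in $D_0(N)^G$
    \begin{displaymath}
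        \beta_L\colon\Pi(W)\to\Pi(c*W),\qquad\beta_R\colon\Pi(W)\to\Pi(W*c).
    \end{displaymath}
    Let $\gamma\colon c*W\to W*c$ be the isomorphism given by the equivariant structure of $W$. The diagonal action is conjugation by $c$, so the automorphism $\sigma$ of $\Pi(W)$ satisfies $\Pi(\gamma)\circ\beta_R\circ\sigma=\beta_L$.

    By naturality, $\Pi(\theta*W)\circ\beta_L$ and $\Pi(W*\theta)\circ\beta_R$ are the maps induced by the left and right actions of $\theta\in\HH^*(A)$ on the bimodule $K$. These actions are $\theta_M\otimes1$ and $1\otimes\theta_M^*$. By the choice of $M$, both are nonzero multiples of $u^l$ in the Tate category. There $\theta*W$ and $W*\theta$ are invertible. It follows that $\sigma$ lies in the image under $\Pi$ of $\End_{D(N)^{tG}}(W)$, which is a product of copies of $k$. This image is reduced and $(\sigma-1)^p=0$, so $\sigma=1$.

    (3) Exchanging the two factors of $\cB\otimes\cB$ fixes the equivariant object $M\boxtimes M$. Composing with this exchange therefore fixes
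    \begin{displaymath}
        K\boxtimes K=(M\boxtimes M)\otimes(M\boxtimes M)^*\in D(N^2\times N^2)^G,
    \end{displaymath}
    where the two first factors of $N\times N$ have been grouped together, as have the two second factors. The exchange is $g*(-)*g$, so under $\mu$ composition with it is the functor $L_g\boxtimes R_g$. This identification is equivariant by Lemma~\ref{lem:rigid}. Thus $K\boxtimes K\cong(L_g\boxtimes R_g)(K\boxtimes K)$.

    Let $\Pi_2$ be defined like $\Pi$, using $K\boxtimes K$. Then
    \begin{displaymath}
        P\boxtimes P=\Pi_2(W_N\boxtimes W_N)\cong R_g\,\Pi_2\big(L_g^{-1}(W_N\boxtimes W_N)\big).
    \end{displaymath}
    In $D(N\times N)^{tG}$ one has $W_N\boxtimes W_N\cong W_{N\times N}^{\oplus2}$. By Proposition~\ref{prop:blocks}(3), this object is fixed by $L_g$. Hence $P\boxtimes P\cong R_g(P\boxtimes P)$ in the Tate category.
\end{proof}

\subsection{Regularity}
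\label{sec:regularity}

We now allow $k$ to be any field of characteristic $p$, and restore it in the notation.

\begin{theorem}\label{thm:main}
    Let $A$ be the proper dg algebra over $\FF_p$ of Definition~\ref{def:algebra}, and let $m=32(p-1)$. For every field $k$ of characteristic $p$:
    \begin{enumerate}
        \item $\perf(A_k)$ has Rouquier dimension less than $2(m+1)(2m+1)$.
        \item The class $u\in\HH^2(A_k)$ is not nilpotent, and $A_k$ is not smooth over $k$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    We claim that $u^{m+1}$ vanishes on every object of $\cB^G$. Morphism spaces in $\cB^G$ commute with field extensions, so we may assume that $k$ is algebraically closed.

    By Proposition~\ref{prop:stability}, the heart $\cP(0,1]$ of $\cB$ is invariant. So $\cB^G$ has a bounded $t$-structure for which the forgetful functor is $t$-exact, and faithful on the heart. Let $M,M'$ lie in this heart. By Serre duality, $\RHom_\cB(M,M')$ has cohomology in degrees $0,\dots,m$. By Theorem~\ref{thm:tate}, it is a perfect complex of $kG$-modules. Its homotopy invariants therefore agree with its homotopy coinvariants, and so vanish in degrees above $m$. The morphism $u$ vanishes in $\cB$, hence it is zero on cohomology objects. Lemma~\ref{lem:ghost} now gives the claim.

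    Consequently, up to shift, each $M\in\cB^G$ is a summand of the cone of $u^{m+1}$. This cone is filtered by $2(m+1)$ shifts of $\Ind M$. By \cite[Proposition 7.9]{Rou08}, there is an object $H$ with $D(N_k)=\langle H\rangle_{2m+1}$. Hence
    \begin{displaymath}
        \perf(A_k)=\cB^G=\langle\Ind H\rangle_{2(m+1)(2m+1)},
    \end{displaymath}
    which proves (1).

    Taking global sections retracts $\Ext^*_{D(N)^G}(e_0,e_0)$ onto $H^*(G,k)$. The decomposition \eqref{eq:hh} holds over $\FF_p$, hence over $k$, and so $u$ is not nilpotent in $\HH^*(A_k)$. A smooth proper dg algebra has finite dimensional Hochschild cohomology, so (2) follows.
\end{proof}

\begin{corollary}\label{cor:main}
    In the situation of Theorem~\ref{thm:main}:
    \begin{enumerate}
        \item $A_k$ and $A_k^{op}$ are regular and proper, but $A_k\otimes_k A_k^{op}$ is not regular.
        \item $\perf(A_k)$ has no fully faithful dg functor to a smooth proper dg category over $k$.
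        \item If $k$ is countable, then $A_k$ is a strong $\oplus$-generator for $D(A_k)$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    Regularity passes to the opposite algebra by duality. Over a regular proper dg algebra, every module with finite dimensional cohomology is perfect \cite[Theorem 1.3]{BV03}. If $A_k\otimes A_k^{op}$ were regular, the diagonal bimodule would thus be perfect. This proves (1).

    By the same theorem, the image of a functor as in (2) would be an admissible subcategory of the perfect modules over the target. It would then be smooth by \cite[Theorem 3.24]{LS14}.

    For (3), let $M\in D(A_k)$. By naturality, $u^{m+1}\colon M\to M[2m+2]$ kills every map from a compact object; that is, it is a phantom. Since $\perf(A_k)$ is essentially countable, the composite of two phantoms vanishes \cite{Nee97,CS98}. So $M$ is a summand of an object filtered by $4(m+1)$ shifts of $A_k\otimes_{R_k}M$. As $R_k$ is smooth, it is a strong $\oplus$-generator for $D(R_k)$, and (3) follows.
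\end{proof}

\begin{remark}
    The singularities of $A$ arise because the order of $G$ is zero in $k$. In characteristic zero, a crossed product of a smooth dg algebra by a finite group is smooth, so the construction has no direct analogue. It would be interesting to know whether every regular proper dg algebra over $\mathbb{C}$ is smooth.
\end{remark}

\end{document}
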